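# Estimating the input of a Lévy queue by periodic sampling: root-$n$ inference and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable queue with unknown spectrally-positive Lévy input is inspected on a fixed time grid, or more generally at recorded renewal epochs. We construct an explicit estimator of the Laplace exponent and prove a functional central limit theorem at rate $\sqrt n$. The input may have a Brownian component, unbounded variation or infinite variance, and no smoothness is assumed. The construction rests on an identity for the transition kernel that is exactly linear in time.

We then determine how well the Lévy measure can be recovered. If its tail is locally $\beta$-Hölder and the exponent grows at most like $\alpha^\rho$, with $1<\rho\le2$, the minimax rate under periodic sampling is $n^{-\beta/(2\beta+4\rho-3)}$. No polynomial rate is possible when the input itself is sampled on the same grid. For the M/G/1 queue with Poisson-sampled workload values, the minimax rate for the job-size distribution is $n^{-\beta/(2\beta+1)}$.

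## 1 Introduction

The traffic offered to a queue is often visible only through occasional readings of the workload. Ravner, Boxma and Mandjes [17] asked how to recover a spectrally-positive Lévy net input $X$ from such readings, taking as their target the exponent $\varphi(\alpha)=\log \mathrm E e^{-\alpha X(1)}$. They sampled at Poisson epochs, because the transform of the workload is explicit after an exponential time. Their estimator is consistent and asymptotically normal for subordinator input, but biased for general input.

This paper removes the restrictions on both the sampling scheme and the input. It also finds the best possible rate for the underlying model primitive, the Lévy measure.

*Approach.* The stationary workload distribution $F$ determines $\varphi$ up to the factor $\mu=-\mathrm EX(1)$. For subordinator input and unit service speed, $\mu$ is the probability of an empty queue. With unbounded variation that probability is zero, and $\mu$ must be extracted from the transition kernel $P_t$. We use the identity

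$$\int_0^\infty (F*F)(v)\,\big(P_tg(v)-g(v)\big)\,dv=\mu t\int g\,dF ,$$

valid for every $t$. Everything in it except $\mu$ can be estimated directly. The Lévy measure is then obtained by smoothed Laplace inversion.

*Main contributions.*

- For every non-deterministic stable spectrally-positive input and every renewal sampling scheme, $\varphi$ is estimated at rate $\sqrt n$, with a Gaussian process limit (Theorem 2).
- The tail of the Lévy measure is estimated at rate $n^{-\beta/(2\beta+4\rho-3)}$ (Theorem 6). For $1<\rho\le2$ this is optimal under periodic sampling (Theorem 8a). When a Brownian component is allowed, the rate is $n^{-\beta/(2\beta+5)}$.
- Over the same class, periodic observations of $X$ itself allow no polynomial rate (Theorem 8b). Reflection is usually treated as the obstacle in this problem, but it makes the Lévy measure much easier to estimate.
- The minimax rate is determined for the Poisson-sampled M/G/1 problem of [16] (Theorem 10).

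*Background and related literature.* Hansen and Pitts [7] inverted the empirical Pollaczek–Khintchine formula for the M/G/1 queue. Nieman, Mandjes and Ravner [14] estimated $\varphi$ from equidistant observations for subordinator input. Their central limit theorem requires a vanishing grid width and a Blumenthal–Getoor index below $1/4$. Jacobovic and Kobzantsev [8] recently obtained the rate $n^{-1/2}\log n$ for the job-size distribution of a periodically sampled M/G/1 queue. They select intervals in which the queue cannot have emptied, and no such intervals exist under unbounded variation. Ravner [16] gave an upper bound under Poisson sampling and left the lower bound open. For directly observed Lévy processes with a Gaussian part, logarithmic rates are well known [6, 13].

Several ingredients have precedents. The invariant law and the transition operator are combined for diffusions in [5]. Root-$n$ estimation of inverse-density-weighted means is studied for independent data in [11], and truncated Laplace inversion in [3]. Our identity can be read as the first-order term in $q$ of the eigenfunction property of the $q$-scale functions [10, Ch. 8]. We know of no earlier statistical use of it.

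*Paper organization.* Section 2 fixes the model. Sections 3, 4 and 5 treat the exponent, the Lévy measure and the M/G/1 queue, and Section 6 concludes. The lemmas are proved in the appendices.

## 2 Model and preliminaries

Let $X$ be a non-deterministic Lévy process without negative jumps, with $\mu:=-\mathrm EX(1)>0$, Gaussian variance $\sigma^2$ and Lévy measure $\nu$. All three are unknown. With $N(y):=\nu(y,\infty)$,

$$\kappa(\alpha):=\frac{\varphi(\alpha)}{\alpha}=\mu+\frac{\sigma^2\alpha}{2}+\int_0^\infty(1-e^{-\alpha y})N(y)\,dy .\tag{1}$$

The function $\kappa$ is increasing and concave. Write $\psi=\varphi^{-1}$ and $e_z(v)=e^{-zv}$.

The workload $V$ is $X$ reflected at zero. It has transition kernel $P_t$ and stationary law $F$. We write $F(v)$ for the distribution function and $F[f]=\int f\,dF$. By [4, 9], for $\operatorname{Re}z>0$, $\alpha>0$ and $0<q\ne\varphi(\alpha)$,

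$$F[e_z]=\frac{\mu}{\kappa(z)},\tag{2}$$

$$\int_0^\infty e^{-qt}P_te_\alpha(v)\,dt=\frac{1}{q-\varphi(\alpha)}\Big(e^{-\alpha v}-\frac{\alpha}{\psi(q)}e^{-\psi(q)v}\Big).\tag{3}$$

We also use the following standard facts [4, 10].

- The time $H_v$ at which $X$ first reaches $-v$ satisfies $\mathrm Ee^{-qH_v}=e^{-\psi(q)v}$ and $\mathrm EH_v=v/\mu$.
- If $V(0)=0$, then $V(t)$ is distributed as $\sup_{s\le t}X(s)$. It is therefore stochastically smaller than $F$, which is the law of $\sup_{s\ge0}X(s)$.
- Two workloads driven by the same input stay ordered, their distance does not increase, and they coincide once the larger has reached zero.

The workload is sampled at $T_i=\tau_1+\dots+\tau_i$. The gaps $\tau_i>0$ are i.i.d. with a known law and independent of the queue. Periodic sampling is the case $\tau_i\equiv\Delta$. Except in Section 5, the data are the gaps and $V_i:=V(T_i)$, $0\le i\le n$. We take $V_0\sim F$ and put $P=\mathrm EP_{\tau_1}$. By the coupling property, $(V_{i-1},\tau_i,V_i)$ is stationary and ergodic.

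*Notation.* Every input considered satisfies, for some $M$,

$$\varphi'(0)\ge 1/M,\qquad \varphi(1)\le M,\qquad \varphi''(1)\ge 1/M.\tag{4}$$

Positive constants $c,C$ may change from line to line, and depend on the input only through $M$. Every $O_P$ bound holds for each fixed input. It also holds uniformly over the inputs that satisfy (4) and $\varphi''(0)\le M$.

## 3 Semiparametric estimation of $\varphi$

### 3.1 The estimator

Let $U=F*F$ be the distribution function of the sum of two independent stationary workloads.

**Proposition 1.** *For every $t\ge0$, as measures on $[0,\infty)$,*

$$\int_0^\infty U(v)P_t(v,dy)\,dv=U(y)\,dy+\mu t\,F(dy).$$

*Proof.* By (2), $\int U(v)e^{-av}dv=\mu^2a/\varphi(a)^2$. Integrating (3) against $U(v)\,dv$ gives

$$\int_0^\infty e^{-qt}\!\int_0^\infty U\,P_te_\alpha\,dv\,dt=\frac{\mu^2\alpha}{q-\varphi(\alpha)}\Big(\frac1{\varphi(\alpha)^2}-\frac1{q^2}\Big)=\frac1q\int_0^\infty Ue_\alpha\,dv+\frac{\mu F[e_\alpha]}{q^2}.$$

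The inner integral on the left is right-continuous in $t$, because $P_te_\alpha(v)\le e^{-\alpha v+t\varphi(\alpha)}$. Invert the transforms, first in $q$ and then in $\alpha$. ∎

Fix $b$ with $t_b:=\mathrm E[\tau_1\mathbf 1(\tau_1\le b)]>0$. For periodic sampling take $b=t_b=\Delta$. Put

$$g(v)=(1-v)^+,\qquad Y_i=\mathbf 1(\tau_i\le b)\big(g(V_i)-g(V_{i-1})\big),\qquad m(v)=\mathrm E[Y_1\mid V_0=v].$$

Proposition 1 yields

$$\int_0^\infty U(v)m(v)\,dv=\mu\,t_b\,F[g].\tag{5}$$

Let $F_n$ be the empirical law of $V_0,\dots,V_{n-1}$, and let $U_n=F_n*F_n$. Set $\delta=n^{-1/3}$ and $v_n=\delta\lceil(\log n)^{2/3}/\delta\rceil$, and divide $[0,v_n)$ into the bins $I_j=[j\delta,(j+1)\delta)$. On $I_j$, let $\hat m$ equal the average $\hat m_j$ of the $Y_i$ with $V_{i-1}\in I_j$. Put $\hat m=0$ on empty bins and on $[v_n,\infty)$. Following (2) and (5), define

$$\hat\mu_n=\frac{\int U_n(v)\hat m(v)\,dv}{t_bF_n[g]},\qquad \hat\kappa_n(z)=\frac{\hat\mu_n}{F_n[e_z]},\qquad \hat\varphi_n(\alpha)=\alpha\hat\kappa_n(\alpha).\tag{6}$$

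Throughout, an estimator is set to zero if a denominator in its definition vanishes.

### 3.2 Asymptotic normality

**Theorem 2.** *Let $X$ be any non-deterministic spectrally-positive Lévy process with $\mathrm EX(1)<0$, and let the gap law be arbitrary. For all $0<\alpha_0<\alpha_1<\infty$, the process $\sqrt n(\hat\varphi_n-\varphi)$ converges weakly in $C[\alpha_0,\alpha_1]$ to a centred Gaussian process. Its covariance is $\varphi(\alpha)\varphi(\alpha')\,\mathrm E[\zeta_1(\alpha)\zeta_1(\alpha')]$, with $\zeta_i$ given by (8).*

With infinite variance, $F_n$ need not converge at rate $\sqrt n$. The slow fluctuation is a common factor, which cancels in (6). To exhibit it, put

$$r_n=\frac{F_n[g]}{F[g]},\qquad \eta_n=\frac{F_n}{r_n}-F,\qquad \tilde\mu_n=\frac{\hat\mu_n}{r_n},\qquad f^\circ=f-\frac{F[f]}{F[g]}\,g.$$

Then $r_n\eta_n[f]=F_n[f^\circ]$, and

$$\hat\kappa_n(z)=\frac{\tilde\mu_n}{\mu}\cdot\frac{\kappa(z)}{1+\kappa(z)\eta_n[e_z]/\mu}.\tag{7}$$

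We need three lemmas, proved in Appendix A.

**Lemma 3.** *On $(0,\infty)$ the law $F$ has a density $F'(v)=F(v)\gamma(v)$, where $\gamma$ is non-increasing, and*

$$F(v)\ge c(v\wedge1)^2,\qquad ce^{-Cv}\le\gamma(v)\le C(v\wedge1)^{-2}.$$

**Lemma 4.** *(a) For every bounded measurable $f$,*

$$\mathrm E\big|F_n[f^\circ]\big|^2\le \frac Cn\,\|f\|_\infty\int(1+v)|f(v)|\,F(dv).$$

*Moreover $r_n\to1$ in probability, uniformly if $\varphi''(0)\le M$.*

*(b) If $F[f]=0$ and $f/e_a$ is bounded for some $a>0$, then $\Gamma-P\Gamma=f$ has a bounded solution $\Gamma$.*

Define $\varepsilon_i=Y_i-m(V_{i-1})$ and $Q(y)=\int_y^\infty F(v-y)m(v)\,dv$, so that $F[Q]=\mu t_bF[g]$. Let $\omega=U/F'$ on $(0,\infty)$ and $\omega(0)=0$.

**Lemma 5.** *We have $|Q(y)|\le Ce^{-cy^2}$, $\mathrm E[\omega(V_0)^2\varepsilon_1^2]\le C$ and $\tilde\mu_n-\mu=O_P(n^{-1/2})$. For each fixed input,*

$$\frac{\tilde\mu_n}{\mu}-1=\frac1{F[Q]}\Big(\frac1n\sum_{i=1}^n\omega(V_{i-1})\varepsilon_i+2F_n[Q^\circ]\Big)+o_P(n^{-1/2}).$$

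*Proof of Theorem 2.* By Lemma 4(a), the process $\alpha\mapsto\sqrt nF_n[e_\alpha^\circ]$ has bounded second moments on $[\alpha_0,\alpha_1]$, and its increments have second moments at most $C|\alpha-\alpha'|^2$. It is therefore tight, by Kolmogorov's criterion. From (7) and Lemma 5, uniformly in $\alpha$,

$$\frac{\hat\varphi_n(\alpha)}{\varphi(\alpha)}-1=\frac1n\sum_{i=1}^n\frac{\omega(V_{i-1})\varepsilon_i}{F[Q]}+F_n[f_\alpha]+o_P(n^{-1/2}),\qquad f_\alpha:=\frac{2Q}{F[Q]}-\frac g{F[g]}-\frac{e_\alpha}{F[e_\alpha]}.$$

Lemma 4(b) gives a bounded $\Gamma_\alpha$ with $\Gamma_\alpha-P\Gamma_\alpha=f_\alpha$. For fixed $\alpha$, the two leading terms thus add up to $n^{-1}\sum_i\zeta_i(\alpha)+O(1/n)$, where

$$\zeta_i(\alpha)=\frac{\omega(V_{i-1})\varepsilon_i}{F[Q]}+\Gamma_\alpha(V_i)-P\Gamma_\alpha(V_{i-1}).\tag{8}$$

These are stationary, ergodic, square-integrable martingale differences. The central limit theorem for such sequences [2, Thm. 18.3] and the Cramér–Wold device identify the finite-dimensional limits. ∎

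*Remark 1.* Stationarity is not essential in Theorem 2. From any initial state, discard the first $\lceil\log n\rceil$ observations. The remaining sample agrees with a stationary one with probability tending to one.

## 4 Estimating the Lévy measure

Fix $x>0$. The target is $N(x)$, the rate of jumps larger than $x$. For $\rho\in[1,2]$ and $\beta>0$, let $\mathcal C(\rho,\beta,M)$ consist of the inputs that satisfy (4) and

$$\varphi''(0)\le M,\qquad \varphi(\alpha)\le M\alpha^\rho\ \ (\alpha\ge1),\qquad \|N\|_{C^\beta[x/2,\,2x]}\le M.$$

Here $C^\beta$ is the usual Hölder space. For $\rho=2$ the growth condition follows from (4), and for $\rho=1$ it forces bounded variation.

### 4.1 Upper bound

Let $\chi$ be smooth and even, supported in $[-1,1]$ and equal to one near zero. For a bandwidth $h$, define

$$\hat N_n(x)=\mathcal T[\hat\kappa_n],\qquad \mathcal T[f]:=-\frac1{2\pi}\int_{\mathbb R} e^{(1+iu)x}f(1+iu)\,\chi(hu)^2\,du.\tag{9}$$

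**Theorem 6.** *Suppose that $\|N\|_{C^\beta[x/2,2x]}\le M$, that $h\to0$, and that $s_n:=\kappa(1/h)^2/\sqrt{nh}\to0$. Then*

$$\hat N_n(x)-N(x)=O_P(h^\beta+s_n).$$

*In particular, for $h=n^{-1/(2\beta+4\rho-3)}$,*

$$\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{\mathcal C(\rho,\beta,M)}\mathrm P\Big(|\hat N_n(x)-N(x)|>L\,n^{-\beta/(2\beta+4\rho-3)}\Big)=0.$$

For a Schwartz function $K$, write $K_h=h^{-1}K(\cdot/h)$ and $\hat K(u)=\int e^{-iuy}K(y)\,dy$. Let $\mathcal LK_h$ be the function with Fourier transform $\kappa(1+iu)\hat K(hu)$. The next lemma is proved in Appendix B.

**Lemma 7.** *For $h\le1$,*

$$\|\mathcal LK_h\|_1+h\|\mathcal LK_h\|_\infty\le C\kappa(1/h).$$

*For fixed $d>0$, the function $N_d(s):=e^{-s}N(s)\mathbf 1(s\ge d/2)$ is bounded by $C$, and*

$$|\mathcal LK_h(y)+K_h*N_d(y)|\le Ch^\beta\qquad(|y|\ge d).$$

*Proof of Theorem 6.* Write $z=1+iu$ and $\kappa_h=\kappa(1/h)$. From (1) and $|1-e^{-zy}|\le2\wedge|z|y$, we get $|\kappa(z)|\le C\kappa_h$ for $|u|\le1/h$.

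*Linearization.* By Lemma 4(a), $F_n[e_z^\circ]$ and its $u$-derivative have second moments at most $C/n$. The one-dimensional Sobolev inequality then gives

$$\int_{|u|\le1/h}|\eta_n[e_z]|^2du+\sup_{|u|\le1/h}|\eta_n[e_z]|^2=O_P\big(1/(nh)\big).$$

Thus $\sup_{|u|\le 1/h}|\kappa(z)\eta_n[e_z]|=O_P(s_n)$, and expanding (7) yields

$$\hat N_n(x)=\frac{\tilde\mu_n}\mu\Big(\mathcal T[\kappa]-\frac1\mu\mathcal T\big[\kappa(z)^2\eta_n[e_z]\big]+O_P(s_n^2)\Big).$$

The prefactor is $1+O_P(n^{-1/2})$ by Lemma 5.

*Bias.* Take $K$ with $\hat K=\chi$. The kernel $K*K$ has integral one and vanishing moments of all positive orders. Lemma 7 and Taylor's formula give

$$\mathcal T[\kappa]=-e^x\mathcal L(K*K)_h(x)=e^x\big((K*K)_h*N_x\big)(x)+O(h^\beta)=N(x)+O(h^\beta).$$

*Linear term.* It equals $-e^x\eta_n[f]$, where $f(y)=e^{-y}R(x-y)$ and $R=\mathcal LK_h*\mathcal LK_h$. Lemma 7 with $d=x/4$ gives

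$$\|R\|_1\le C\kappa_h^2,\qquad\|R\|_\infty\le C\kappa_h^2/h,\qquad\sup_{|y|\ge x/2}|R(y)|\le C\kappa_h.$$

Since $F'\le C$ on $[x/2,\infty)$, splitting the integral at $x/2$ shows that $\int(1+y)|f|\,dF\le C\kappa_h^2$. Lemma 4(a) now gives $\eta_n[f]=O_P(s_n)$.

The last assertion follows because $\kappa_h\le Mh^{1-\rho}$ on $\mathcal C(\rho,\beta,M)$. ∎

*Remark 2.* The Gaussian variance also has a polynomial rate. By (7) and Lemma 4(a), $\hat\kappa_n(\alpha)/\kappa(\alpha)=1+O_P(\sqrt{\alpha/n})$ for $2\le\alpha=o(n)$. If $N(y)=O(y^{-r})$ at zero for some $1<r<2$, then $2\kappa(\alpha)/\alpha=\sigma^2+O(\alpha^{r-2})$. With $\alpha=n^{1/(5-2r)}$, the estimator $2\hat\kappa_n(\alpha)/\alpha$ of $\sigma^2$ therefore has error of order $n^{-(2-r)/(5-2r)}$ in probability.

### 4.2 Lower bound

**Theorem 8.** *Let $1<\rho\le2$, $\beta>0$ and $M\ge M_0(\rho,\beta,x)$. Suppose that $\tau_1\ge\Delta_0$ almost surely for some $\Delta_0>0$, and that $\mathrm E\tau_1<\infty$.*

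*(a) There is $c>0$ such that*

$$\liminf_{n\to\infty}\ \inf_{\tilde N}\sup_{\mathcal C(\rho,\beta,M)}\mathrm P\Big(|\tilde N-N(x)|\ge c\,n^{-\beta/(2\beta+4\rho-3)}\Big)>0,$$

*where the infimum is over all estimators based on the gaps and $V_0,\dots,V_n$.*

*(b) For estimators based on the gaps and $X(T_1),\dots,X(T_n)$, the same holds with the threshold $n^{-\epsilon}$, for every $\epsilon>0$.*

*Proof.* Let $Z$ have exponent $(\alpha+1)^\rho-1$. It is a tempered stable process for $\rho<2$ and a Brownian motion with drift for $\rho=2$. Fix an integer $k\ge\beta+5$, and choose $A,B\in C_c^\infty(-1,1)$ with $A^{(k-1)}(0)=1$ and $B\ge|A^{(k)}|$.

For $j=0,1$, let $X_j$ be $Z$ plus an independent compound Poisson process with Lévy density

$$2e^{-2y}+c_0h^{\beta-1}\big(B+jA^{(k)}\big)\Big(\frac{y-x}h\Big),\qquad y>0.\tag{10}$$

The second term has mass $O(h^\beta)$. Choose $c_0$ so small that its tail function has $C^\beta$ norm at most one for all $h\le1$. For small $h$, both inputs then lie in $\mathcal C(\rho,\beta,M_0)$, with $M_0$ independent of $k$, and

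$$N_0(x)-N_1(x)=c_0h^\beta.$$

Write $\operatorname{aff}(\mathrm P,\mathrm P')=\int\sqrt{d\mathrm P\,d\mathrm P'}$ for the Hellinger affinity. It can only increase when coordinates are discarded. For two Markov chains, it is at least the affinity of the initial laws times the product of the worst-case one-step affinities.

Split a gap $t\ge\Delta_0$ into $\lfloor t/\Delta_0\rfloor$ equal steps and apply Lemma 9(b) below. This gives

$$\operatorname{aff}\big(P^0_t(v,\cdot),P^1_t(v,\cdot)\big)\ge1-Cth^{2\beta+4\rho-3}.$$

Average over the gap and take $h=n^{-1/(2\beta+4\rho-3)}$. By Lemma 9(c), the two laws of the data have affinity at least $c(1-C/n)^n$. The two error probabilities of any test sum to at least half the squared affinity [18, Ch. 2]. This proves (a).

For (b), argue in the same way with Lemma 9(a) and $h=n^{-1/(\beta+k)}$, choosing $k$ so that $\beta/(\beta+k)<\epsilon$. ∎

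**Lemma 9.** *For small $h$, uniformly in $\Delta\in[\Delta_0,2\Delta_0]$:*

*(a) the laws of $X_0(\Delta)$ and $X_1(\Delta)$ are within $Ch^{\beta+k}$ in total variation;*

*(b) $\operatorname{aff}\big(P^0_\Delta(v,\cdot),P^1_\Delta(v,\cdot)\big)\ge1-Ch^{2\beta+4\rho-3}$ for all $v\ge0$;*

*(c) the two stationary laws have affinity at least $c$.*

The proof is in Appendix B.

## 5 The M/G/1 queue under Poisson sampling

Consider now the setting of [16]. Jobs with size distribution $G$ arrive at a known rate $\lambda$ and are served at unit speed, so that $N=\lambda(1-G)$. The workload is sampled at Poisson epochs of rate $\xi$, and only the values $V_0,\dots,V_n$ are retained. Let $\mathcal G$ be the set of these inputs that lie in $\mathcal C(1,\beta,M)$.

**Theorem 10.** *For sufficiently large $M$, the minimax rate for $G(x)$ over $\mathcal G$ is $n^{-\beta/(2\beta+1)}$, in the sense of Theorems 6 and 8(a).*

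*Proof. Upper bound.* Here $F(0)=\mu$, so we replace $\hat\mu_n$ by $F_n(0)$, as in [14]. The estimator (9) then does not use the gaps. By Lemma 4(a), $\tilde\mu_n-\mu=\eta_n[\mathbf 1_{\{0\}}]=O_P(n^{-1/2})$. The proof of Theorem 6 applies with $\rho=1$.

*Lower bound.* Fix a smooth, compactly supported Lévy density $n_*$ with mass $\lambda$, first moment at most $1/2$, and some mass above $2x$. Take $A,B\in C_c^\infty(-1,1)$ with $A$ even, $A(0)=1$, $\int A=0$ and $B\ge|A|+|A'|$.

Let $\nu_0$ have density $(1-\epsilon_h)n_*(y)+h^{\beta-1}B((y-x)/h)$, where $\epsilon_h=O(h^\beta)$ keeps the mass equal to $\lambda$. Let $\theta\le\xi+\lambda$ be the corresponding value of $\psi(\xi)$, and put

$$a(y)=h^\beta A\big((y-x)/h\big),\qquad \nu_1(dy)=\nu_0(dy)+\big(\theta a(y)-a'(y)\big)dy.$$

For small $h$ both inputs lie in $\mathcal G$. The perturbation integrates each of $1$, $y$ and $e^{-\theta y}$ to zero. Hence the two inputs have the same $\lambda$, the same $\mu$ and the same $\psi(\xi)=\theta$.

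Write $N^\theta(y)=\int_y^\infty e^{-\theta(s-y)}\nu(ds)$. By (3), the sampled chain can be realized as $V_i=(V_{i-1}-E_i)^++S_i$, with independent variables $E_i\sim\exp(\theta)$ and $S_i$. Together with (2),

$$\mathrm Ee^{-\alpha S_i}=\frac{\xi}{\theta}\,\frac{\theta-\alpha}{\xi-\varphi(\alpha)}=\frac{\xi/\theta}{1-\int e^{-\alpha y}N^\theta(y)\,dy},\qquad \mathrm Ee^{-\alpha V_0}=\frac{\mu}{1-\int e^{-\alpha y}N(y)\,dy}.$$

So $S_i$ and $V_0$ are geometric sums with defective summand densities $N^\theta$ and $N$, both of mass at most $3/4$. Moreover,

$$N_1^\theta-N_0^\theta=a,\qquad N_1(y)-N_0(y)=a(y)+\theta\int_y^\infty a(s)\,ds.$$

Both differences are $O(h^\beta)$ and have integral zero. They vanish outside $[x-h,x+h]$, and on that interval $N_0\ge N_0^\theta\ge c$.

The number of summands thus has the same law under both inputs. Each summand contributes at most $Ch^{2\beta+1}$ to the Kullback–Leibler divergence, by the chi-square bound. The sample is a function of these variables and the $E_i$, so its divergence is at most $C(n+1)h^{2\beta+1}$.

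Since $N_1(x)-N_0(x)=h^\beta$, the two-point bound [18, Thm. 2.2] with $h=n^{-1/(2\beta+1)}$ completes the proof. ∎

*Remark 3.* In [16] the job-size characteristic function is $O(|u|^{-\beta})$, and the root mean square error is bounded by $Cn^{-\beta/(2\beta+2)}$. For non-integer $\beta$, this decay implies $G\in C^\beta$. Our two alternatives also have this decay, uniformly in $h$. For such $\beta$, the optimal rate in probability under the Fourier condition is therefore also $n^{-\beta/(2\beta+1)}$.

## 6 Discussion and concluding remarks

*Why reflection helps.* In a sampled increment of $X$, every jump is blurred by the small-scale fluctuation of the whole interval. In the queue, the boundary keeps a sharp edge in the workload density at zero. A jump shortly before a sampling epoch carries this edge to the location of the jump size. Jumps within time $h^\rho$ of the epoch retain resolution $h$, and they produce the leading term in the proof of Lemma 9(b).

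*Future research.* Theorem 8 assumes that the gaps are bounded away from zero. Recorded gaps that can be arbitrarily short may allow faster rates. We have not addressed efficiency of the variance in Theorem 2 or a data-driven choice of $h$, and our upper bounds are in probability rather than in mean square.

## Appendix A. Proofs for Section 3

**Proof of Lemma 3.** The function $F/\mu$ is the scale function of $-X$. We use two facts from [10, Sec. 8.2]. First, $\log F$ is locally absolutely continuous on $(0,\infty)$, and its derivative $\gamma(v)$ is the excursion measure of the excursions of $V$ higher than $v$. Second, $X$ reaches $-a$ before exceeding $a$ with probability $F(a)/F(2a)$.

For $\alpha\ge1$ we have $(M^2\alpha)^{-1}\le F[e_\alpha]\le F(v)+e^{-\alpha v}$. Taking $\alpha=v^{-2}$ gives the bound on $F$ for small $v$, and monotonicity gives the rest. The upper bound on $\gamma$ follows from $v\gamma(v)/2\le-\log F(v/2)$.

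Next, $\kappa'(1)=\int_0^1s\varphi''(s)\,ds\ge\varphi''(1)/2$, so

$$\int ve^{-v}F(dv)=\frac{\mu\kappa'(1)}{\kappa(1)^2}\ge c.$$

There are thus $0<2a<a'$, depending only on $M$, with $F(a')-F(2a)\ge c$. This implies $\gamma(2a)\ge c$. Consequently $X$ exceeds $a$ before reaching $-a$ with probability $p\ge1-e^{-a\gamma(2a)}\ge c$.

Apply the strong Markov property of the excursion at its first passage above $v\ge a$. It gives $\gamma(v+a)\ge p\gamma(v)$, and iteration gives the lower bound on $\gamma$. ∎

**Proof of Lemma 4.** (a) First let $f$ be real with $F[f]=0$. Let $V_i^0$ be the sampled workload of an initially empty queue with the same input and sampling times. It is independent of $V_0$ and equals $V_i$ once $T_i\ge H_{V_0}$. The renewal function is at most $C(1+t)$, and $\mathrm EH_v=v/\mu$. Therefore

$$\sum_{i\ge0}\big|\mathrm E[f(V_0)f(V_i)]\big|=\sum_{i\ge0}\big|\mathrm E\big[f(V_0)\big(f(V_i)-f(V_i^0)\big)\big]\big|\le C\|f\|_\infty\int(1+v)|f|\,dF.$$

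This proves the bound for centred $f$. For general $f$, apply it to the real and imaginary parts of $f^\circ$, using $F[g]\ge c$.

The ergodic theorem gives $r_n\to1$. If $\varphi''(0)\le M$, then $\mathrm EV_0=\varphi''(0)/(2\mu)\le C$, and the choice $f=g-F[g]$ gives $\operatorname{Var}r_n\le C/n$.

(b) We use a regeneration construction in the manner of [15]. Put

$$D_i=-\inf_{T_{i-1}\le t\le T_i}\big(X(t)-X(T_{i-1})\big),\qquad S_i=X(T_i)-X(T_{i-1})+D_i.$$

The pairs $(D_i,S_i)$ are i.i.d., and $V_i=(V_{i-1}-D_i)^++S_i$. Choose $\epsilon>0$ with $p:=F(\epsilon)\mathrm P(D_1\ge\epsilon)>0$. Let $R$ be the first $i\ge1$ with $V_{i-1}\le\epsilon\le D_i$, and let $J$ be the first $i\ge1$ with $V_{i-1}\le D_i$.

The queue first empties during the $J$-th gap, so $V_J$ is stochastically smaller than $F$. Hence $\mathrm P_v(R\le J+1)\ge p$ for every initial state $v$.

The expected number of $i<J$ with $V_i\le y$ is at most $C(1+y)$, uniformly in $v$, as one sees by starting the count at the first such $i$. Summing over integer $y$ gives $\sup_v\mathrm E_v\sum_{i<J}e^{-aV_i}\le C_a$. By the Markov property at $J+1$, the finite quantity

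$$u_n=\sup_v\mathrm E_v\sum_{i<R\wedge n}e^{-aV_i}$$

satisfies $u_n\le C_a+1+(1-p)u_n$. It follows that $\Gamma(v):=\mathrm E_v\sum_{i<R}f(V_i)$ is bounded.

Conditioning on the first step gives

$$\Gamma=f+P\Gamma-\mathbf 1_{[0,\epsilon]}\,\mathrm E[\Gamma(S_1);D_1\ge\epsilon].$$

Integrating against $F$ shows that the last expectation is zero. ∎

**Proof of Lemma 5.** Let $L_n$ denote any factor of the form $Ce^{Cv_n}=n^{o(1)}$.

*Step 1: basic bounds.* We have $|Y_i|\le1$, and $m$ is 2-Lipschitz by the coupling. For $a\ge1$, the inequality $V(t)\ge v+X(t)$ and Chernoff's bound give

$$\mathrm P_v(\tau_1\le b,\ V_1<1)\le e^{-a(v-1)+bMa^2}.$$

Optimizing over $a$ bounds this by $Ce^{-cv^2}$. Outside this event, $Y_1=0$ for every initial state $v'\ge v>1$. Consequently

$$|m(v)|+|m'(v)|+\mathrm E_vY_1^2\le Ce^{-cv^2}\tag{11}$$

for almost every $v$. Since $U\le F^2$, Lemma 3 gives $\omega\le1/\gamma\le Ce^{Cv}$. This proves the first two claims. Note that $U\,dv=\omega\,dF$.

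With $\tilde U_n=U_n/r_n^2$, equations (5) and (6) give

$$\begin{aligned}F[Q]\Big(\frac{\tilde\mu_n}\mu-1\Big)={}&\int_0^{v_n}U(\hat m-m)\,dv+\int_0^{v_n}(\tilde U_n-U)(\hat m-m)\,dv\\&+\int_0^\infty(\tilde U_n-U)m\,dv-\int_{v_n}^\infty\tilde U_nm\,dv.\end{aligned}\tag{12}$$

The last term is $O_P(1/n)$ by (11).

*Step 2: the bins.* Let $p_j=F[\mathbf 1_{I_j}]$. Let $m_j$ and $\omega_j$ be the $F$-averages of $m$ and $\omega$ over $I_j$. Let $\bar m$ and $\bar\omega$ be the corresponding step functions, set to zero on $[v_n,\infty)$. Define

$$a_j=\frac1n\sum_{i=1}^n\mathbf 1_{I_j}(V_{i-1})\varepsilon_i+F_n[\mathbf 1_{I_j}(m-m_j)],\qquad d_j=F_n[\mathbf 1_{I_j}^\circ].$$

For every bin, including empty ones,

$$(r_np_j+d_j)(\hat m_j-m_j)=a_j.\tag{13}$$

Martingale orthogonality and Lemma 4(a) give $\mathrm E(a_j^2+d_j^2)\le L_np_j/n$. Since $|\hat m_j-m_j|\le2$, equation (13) implies $r_np_j|\hat m_j-m_j|\le|a_j|+2|d_j|$. There are $v_n/\delta$ bins, so

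$$\sum_j\frac{d_j^2}{p_j}+\sum_jp_j(\hat m_j-m_j)^2=O_P(L_nn^{-2/3}).\tag{14}$$

*Step 3: the first term of (12).* It equals

$$\sum_j\omega_jp_j(\hat m_j-m_j)+\int_{[0,v_n)}(\omega-\bar\omega)(\bar m-m)\,dF.$$

In the integral, $|\bar m-m|\le2\delta$, and

$$\int_{I_j}|\omega-\omega_j|\,dF\le2\int_{I_j}\big(\omega-\inf_{I_j}\omega\big)dF\le2\delta\min\{1,\operatorname{osc}_{I_j}\log\omega\}.$$

Now $\log\omega=\log U-\log F-\log\gamma$. Each of the three terms is monotone, and is $O(\log n)$ on $[\delta,v_n]$ by Lemma 3 and $U(v)\ge F(v/2)^2$. The oscillations over $j\ge1$ therefore sum to $O(\log n)$, and the integral is $O(\delta^2\log n)$.

For the sum, (13), (14) and the Cauchy–Schwarz inequality give

$$r_n\sum_j\omega_jp_j(\hat m_j-m_j)=\frac1n\sum_{i=1}^n\bar\omega(V_{i-1})\varepsilon_i+F_n[\bar\omega(m-\bar m)]+O_P(L_nn^{-2/3}).$$

The function $\bar\omega(m-\bar m)$ is centred and bounded by $L_n\delta$. By Lemma 4(a), its term is $O_P(L_n\delta n^{-1/2})$.

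The martingale term is $O_P(n^{-1/2})$, by (11) and $\bar\omega\le Ce^{Cv}$. For a fixed input, $\bar\omega\to\omega$ at every continuity point of $\omega$ in $(0,\infty)$. If $F(0)>0$, then also $\bar\omega(0)\le\delta/F(0)\to0$. By dominated convergence, replacing $\bar\omega$ by $\omega$ changes the martingale term by $o_P(n^{-1/2})$.

*Step 4: the second term.* Put $E_n(v)=\eta_n[\mathbf 1_{[0,v]}]$. Lemma 4(a) gives

$$\mathrm E\big(r_nE_n(v)\big)^2\le C(1+v)/n.\tag{15}$$

The function $\tilde U_n-U$ is the convolution of $E_n$ with the measure $F_n/r_n+F$. Its $L^2[0,v_n]$ norm is therefore $O_P(L_nn^{-1/2})$.

On $[n^{-1/6},v_n]$ we have $F'\ge n^{-1/3}/L_n$. Together with (14) and $|\bar m-m|\le2\delta$, this gives $\int_0^{v_n}(\hat m-m)^2dv=O_P(n^{-1/6})$. The second term of (12) is thus $O_P(L_nn^{-7/12})$.

*Step 5: the third term.* The function $\tilde U_n-U$ is the distribution function of $2\eta_n*F+\eta_n*\eta_n$. By Fubini's theorem,

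$$\int_0^\infty(\tilde U_n-U)m\,dv=2\eta_n[Q]-\int_0^\infty\!\!\int_0^\infty E_n(s)E_n(t)m'(s+t)\,ds\,dt.$$

The double integral is $O_P(1/n)$ by (11) and (15). Finally, $\eta_n[Q]=F_n[Q^\circ]/r_n=O_P(n^{-1/2})$. Collecting the terms and using $r_n\to1$ proves the lemma. ∎

## Appendix B. Proofs for Section 4

**Proof of Lemma 7.** By (1),

$$\mathcal LK_h(y)=\mu K_h(y)+\frac{\sigma^2}2(K_h+K_h')(y)+\int_0^\infty\big(K_h(y)-e^{-s}K_h(y-s)\big)N(s)\,ds.$$

As a function of $y$, the difference in the integrand has $L^1$ norm at most $C(1\wedge s/h)$ and supremum at most $Ch^{-1}(1\wedge s/h)$. Comparison with (1) at $\alpha=1/h$ gives the first claim.

By (4), the quantities $\mu$, $\sigma^2$ and $\int(s\wedge1)N(s)\,ds$ are at most $C$. Since $N$ is monotone, $N(d/2)\le C$.

Let $|y|\ge d$. Both $K_h(y)$ and $K_h'(y)$ are $O(h^\beta)$, and for $s<d/2$ the difference in the integrand is $O(sh^\beta)$. The only remaining contribution is $-K_h*N_d(y)$. ∎

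**Proof of Lemma 9.** All density estimates below are for times at most $2\Delta_0$. Write $\|f\|_{p,+}=\|e^{y^+}f(y)\|_{L^p(\mathbb R)}$. The weight is submultiplicative, so Young's inequality holds for these norms.

*Step 1: the free processes.* Let $Y$ be the stable process with exponent $\alpha^\rho$ and densities $s_t$. Then $Z(t)$ has density $z_t(y)=e^{-y-t}s_t(y)$.

For $a\ge0$ and $r\in\mathbb N_0$, the function $e^{-ay}s_1^{(r)}(y)$ has Fourier transform $(a+iu)^r\exp((a+iu)^\rho)$. This transform and its derivative are square integrable, so the function is integrable. Its $L^1$ norm is convex in $a$, hence bounded on compact intervals. Scaling now gives

$$\int e^{-ay}|z_t^{(r)}(y)|\,dy\le C_rt^{-r/\rho},\qquad -1\le a\le t^{-1/\rho}.\tag{16}$$

The compound Poisson parts have a bounded exponential moment of order one. Hence the density $f_t^j$ of $X_j(t)$ satisfies $\|(f^j_t)^{(r)}\|_{1,+}\le C_rt^{-r/\rho}$.

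The two Lévy densities in (10) differ by

$$w(y)=\frac{d^k}{dy^k}\Big[c_0h^{\beta+k-1}A\Big(\frac{y-x}{h}\Big)\Big].$$

Since $\int w=0$,

$$d_t:=f^1_t-f^0_t=f_t^0*w*\Lambda_t,\qquad\Lambda_t=\sum_{r\ge1}\frac{t^r}{r!}w^{*(r-1)}.\tag{17}$$

The signed measure $\Lambda_t$ lives on $[0,\infty)$ and has weighted total variation at most $Ct$. Placing the derivatives on either $f_t^0$ or $w$ gives

$$\|d_t^{(r)}\|_1\le Ch^{\beta+k}t^{1-(k+r)/\rho}\qquad(r=0,1),\tag{18}$$

$$\|d_t'\|_{2,+}\le Cth^{\beta-3/2}\min\{1,(ht^{-1/\rho})^{k+1}\}.\tag{19}$$

In particular, (18) proves (a).

*Step 2: the reflected densities.* Put

$$l^j_v(s)=s^{-1}\mathrm E[-X_j(s);\,X_j(s)<-v].$$

Kendall's identity [1, Cor. VII.3] states that $s\,\mathrm P(H_y\in ds)\,dy=y\,\mathrm P(-X(s)\in dy)\,ds$. It shows that $l_v$ has Laplace transform $e^{-\psi(q)v}/\psi(q)$. In particular $\int_0^\Delta l_v^j\le C$. Inverting (3) in $q$ gives

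$$P_\Delta e_\alpha(v)=e^{-\alpha v+\Delta\varphi(\alpha)}-\alpha\int_0^\Delta e^{(\Delta-s)\varphi(\alpha)}l_v(s)\,ds.$$

By (16) and $\rho>1$, we may also invert in $\alpha$. Thus $P^j_\Delta(v,\cdot)$ has density

$$p^j(v,y)=f^j_\Delta(y-v)-\int_0^\Delta(f^j_{\Delta-s})'(y)\,l_v^j(s)\,ds.\tag{20}$$

This is a formula of Takács type; compare [12].

By (17), $d_s$ is the convolution of $z_s^{(k)}$ with a signed measure on $[x/2,\infty)$ of total variation at most $Csh^{\beta+k}$. Using (16) with $a=s^{-1/\rho}$,

$$|l_v^1(s)-l_v^0(s)|\le Ch^{\beta+k}\int_{-\infty}^{-x/2}|y|\,|z_s^{(k)}(y)|\,dy\le Ch^{\beta+k}a^ke^{-ax/4}\le Ch^{\beta+k}.$$

Write $p^1(v,\cdot)-p^0(v,\cdot)=R_1+R_2$, where

$$R_1=d_\Delta(\cdot-v)-\int_0^\Delta(f^1_{\Delta-s})'\,(l^1_v-l^0_v)(s)\,ds-\int_0^{\Delta/2}d'_{\Delta-s}\,l^0_v(s)\,ds,$$

$$R_2=-\int_{\Delta/2}^\Delta d'_{\Delta-s}\,l_v^0(s)\,ds.$$

Put $l_v^*=\sup_{\Delta/2\le s\le\Delta}l_v^0(s)$. Since $\int_0^\infty t\min\{1,(ht^{-1/\rho})^{k+1}\}\,dt=Ch^{2\rho}$, the preceding bounds yield

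$$\|R_1\|_1\le Ch^{\beta+k},\qquad\|R_2\|_{2,+}\le C\,l_v^*\,h^{\beta+2\rho-3/2}.\tag{21}$$

*Step 3: a minorization from the empty state.* We claim that, for $t$ in a compact subset of $(0,2\Delta_0]$,

$$P^j_t(0,dy)\ge ce^{-2y}dy.\tag{22}$$

Let $V^Z$ be the initially empty queue driven by $Z$. We first show that $V^Z(t)$ has density at least $c$ on some interval $(0,y_0)$. For $\rho=2$, this follows from the explicit density of the maximum of a Brownian motion with drift.

For $\rho<2$, expanding (2) gives the stationary law

$$F^Z(y)=\rho e^{-y}\sum_{r\ge1}\frac{y^{r\rho-1}}{\Gamma(r\rho)},$$

whose density tends to infinity at zero. The overall supremum of $Z$ is either $\sup_{s\le t}Z(s)$, or $Z(t)$ plus an independent variable. Hence

$$F^Z(dy)\le\mathrm P(V^Z(t)\in dy)+\|z_t\|_\infty\,dy.$$

Since $\|z_t\|_\infty\le C$, the assertion follows. With probability at least $c$ there is no compound Poisson jump in $[0,t]$, so (22) holds on $(0,y_0)$.

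With probability at least $c$ there is exactly one such jump, and it comes from the exponential component. If its size is $E\sim\exp(2)$, then $V(t)=\max\{W+E,W'\}$. Here $W$ and $W'$ are independent of $E$, with $\max\{W,W'\}=V^Z(t)$ and $W\ge Z(t)$.

For large $C$, the event $\{V^Z(t)<y_0,\ Z(t)>-C\}$ has probability at least $F^Z(y_0/2)/2$. On this event, the conditional density of $V(t)$ at $y\ge y_0$ is $2e^{-2(y-W)}\ge ce^{-2y}$. This completes the proof of (22).

*Step 4: general initial states.* Choose $\vartheta\in(0,1)$ with $\vartheta^{-1/(\rho-1)}<3/2$. By (22) and the strong Markov property at $H_v$,

$$p^j(v,y)\ge c\,\mathrm P(H_v\le\vartheta\Delta)\,e^{-2y}\ge c\,\mathrm P\big(Y(\vartheta\Delta)<-v\big)\,e^{-2y}.\tag{23}$$

The second inequality uses the event of no compound Poisson jumps, and $z_t\ge e^{-t}s_t$ on the negative half-line. Integrating (23) over $v\le1$ and using Lemma 3 shows that both stationary laws dominate $ce^{-2y}dy$. This proves (c).

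Since $X_0\ge Z$, Hölder's inequality gives

$$l_v^*\le C\sup_{s\le\Delta}\mathrm E\big[|Y(s)|e^{|Y(s)|};\,Y(s)<-v\big]\le C\,\mathrm P\big(Y(\Delta)<-v\big)^{3/4}.$$

The stable left tail satisfies $-\log\mathrm P(Y(1)<-v)\sim(\rho-1)(v/\rho)^{\rho/(\rho-1)}$ as $v\to\infty$ [19, Sec. 2.5]. By scaling and the choice of $\vartheta$,

$$(l_v^*)^2\le C\,\mathrm P\big(Y(\vartheta\Delta)<-v\big)\qquad\text{for all }v\ge0.\tag{24}$$

*Step 5: conclusion.* Distinguishing the cases $|R_1|\ge|R_2|$ and $|R_1|<|R_2|$ shows that

$$\big(\sqrt{p^1}-\sqrt{p^0}\big)^2\le2|R_1|+4R_2^2/p^0.$$

Integrate over $y>0$ and apply (21), (23) and (24). The result is at most $C(h^{\beta+k}+h^{2\beta+4\rho-3})$, uniformly in $v$. Since $k\ge\beta+5$, this proves (b). ∎
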